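\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{Global Strichartz estimates for scalar waves\\ on static naked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the wave equation on a class of static, spherically symmetric, asymptotically flat spacetimes with a timelike singularity of power type. No symmetry is imposed on the solution. We prove that (i) if there is no photon sphere, global Morawetz and Strichartz estimates hold without loss of derivatives; (ii) the singularity can restrict the spatial exponent, and our range of exponents is exact; (iii) if there is a photon sphere, the Strichartz estimate fails for every sharp pair. In particular, the estimate on the superextremal Reissner--Nordstr\"om spacetime, which Stalker and Tahvildar-Zadeh obtained for radial waves and $|Q|>2M$, holds for all waves if and only if $8Q^2>9M^2$. It also holds on the Schwarzschild spacetime of negative mass, where the effective potential has the critical Hardy singularity.
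\end{abstract}

\section{Introduction}
We study global space-time estimates for the wave equation $\Box_g\phi=0$ in the presence of a naked singularity. The basic example is the Reissner--Nordstr\"om metric
\begin{equation}\label{RN}
g=-f\,dt^2+f^{-1}dr^2+r^2d\omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad r>0,
\end{equation}
with parameters in the range
\begin{equation}\label{naked}
M<0\qquad\text{or}\qquad |Q|>M\ge0 .
\end{equation}
Then $f>0$, there is no horizon, and $r=0$ is a timelike curvature singularity. The spacetime is not globally hyperbolic. Following Wald \cite{Wal}, one defines the evolution by choosing a self-adjoint realization of the spatial part of the equation; see also \cite{HoMa,BFW}.

In Minkowski space the estimates in question are classical \cite{Str,GiVe,KeTa}. Free waves satisfy the Strichartz estimates
$$
\norm{\phi}_{L^p(\R;L^q(\R^3))}\le C\big(\norm{\phi(0)}_{\dot H^s}+\norm{\partial_t\phi(0)}_{\dot H^{s-1}}\big)
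$$
whenever
\begin{equation}\label{adm}
2<p,q<\infty,\qquad \frac1p+\frac1q\le\frac12,\qquad s=\frac32-\frac3q-\frac1p .
\end{equation}
We call $(p,q)$ \emph{sharp} if $1/p+1/q=1/2$, in which case $s=2/p$. The conformally invariant pair $(4,4)$ is sharp. Free waves also satisfy weighted $L^2$ estimates, which go back to Morawetz \cite{Mor}. Both families are basic tools for nonlinear equations.

Global Strichartz estimates are known in several curved or singular settings. These include the exterior of a Schwarzschild black hole \cite{MMTT}, metric cones \cite{BFM,ZhZh}, and potentials of inverse-square size which stay strictly above the Hardy threshold \cite{BPST}. On general spherically symmetric manifolds, a reduction of each spherical harmonic to a flat problem gives estimates with a loss of angular derivatives; see \cite{CaSu} for the Dirac equation.

For naked singularities, the closest earlier work is that of Stalker and Tahvildar-Zadeh \cite{STZ}. For the metric \eqref{RN} with $|Q|>2M\ge0$ and the Friedrichs realization, they proved that \emph{spherically symmetric} solutions satisfy
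\begin{equation}\label{STZ}
\norm{\phi}_{L^4(d\mu_g)}+\norm{r^{-1}\phi}_{L^2(d\mu_g)}\le CE_{1/2}.
\end{equation}
Here $d\mu_g$ is the spacetime volume, and $E_{1/2}$ is the natural analogue of the $\dot H^{1/2}\times\dot H^{-1/2}$ norm of the data. They left open the case of general solutions \cite[footnote 3]{STZ}, the correct range of $|Q|/M$ \cite[Remark 1]{STZ}, and the case of other realizations \cite[Section 1.1]{STZ}. We are not aware of a later treatment of these questions.

The proof in \cite{STZ} identifies radial waves with radial solutions of a flat equation with a potential, and then applies \cite{BPST}. This identification breaks down without symmetry. In the tortoise coordinate $x$, the angular Laplacian has a coefficient of size $x^{-4/3}$ near the singularity, rather than $x^{-2}$, so the geometry is neither flat nor conic. For $Q=0$ and $M<0$ there is a second difficulty, present even for radial waves: the potential behaves like $-1/(4x^2)$, which is exactly the Hardy threshold.

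We determine when \eqref{STZ} holds. For the parameters \eqref{naked} we show that
\begin{itemize}
\item \eqref{STZ} holds for all solutions if and only if $M\le0$ or $8Q^2>9M^2$;
\item \eqref{STZ} always holds for spherically symmetric solutions;
\item if $Q\ne0$, both statements remain true for the Neumann and the nonnegative Robin conditions at the singularity.
\end{itemize}
These facts follow from theorems on a general class of singularities of power type and on general exponents \eqref{adm}. The class also contains Janis--Newman--Winicour spacetimes. As an application we obtain small data scattering for the cubic and quintic wave equations.

\section{Main results}\label{results}
Let $\Sigma=(0,\infty)_x\times\Sp_\omega$ and consider on $\R\times\Sigma$ the metric
\begin{equation}\label{metric}
g=\Omega(x)^2\big(-dt^2+dx^2+a(x)^2d\omega^2\big),
\end{equation}
where $\Omega,a$ are smooth and positive. The area radius is $R=\Omega a$. A \emph{photon sphere} is a sphere $\{x=x_*\}$ with $a'(x_*)=0$. We write $L^q=L^q(\Sigma,a^2dx\,d\omega)$ and $L^pL^q=L^p(\R;L^q)$. In terms of $u=\Omega\phi$ one has
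$$
-\Omega^3\Box_g\phi=(\partial_t^2+A)u,\qquad A=a^{-1}\big(-\partial_x^2+V-a^{-2}\Delta_{\Sp}\big)a,\qquad V=R''/R,
$$
and
\begin{equation}\label{norms}
\norm{\phi}_{L^4(d\mu_g)}=\norm{u}_{L^4L^4},\qquad \norm{R^{-1}\phi}_{L^2(d\mu_g)}=\norm{a^{-1}u}_{L^2L^2}.
\end{equation}
We specify the boundary condition at $x=0$ by choosing a positive solution $W$ of $W''=VW$. Equivalently, $W/R$ is a positive static radial solution of $\Box_g\phi=0$.

\begin{assumption}\label{ass}
There are $\beta\in(0,1)\setminus\{1/2\}$ and $\kappa>\max\{0,\beta-1/2\}$ such that:
\begin{itemize}
\item[(1)] $a\sim x^\beta$ and $W\sim x^\kappa$ on $(0,1]$, while $a\sim W\sim x$ on $[1,\infty)$;
\item[(2)] $|a^{(j)}|\le C_jx^{-j}a$ and $|W^{(j)}|\le C_jx^{-j}W$ for all $j\ge1$;
\item[(3)] $\liminf xa'/a>0$, both as $x\to0$ and as $x\to\infty$.
\end{itemize}
\end{assumption}

From now on $A$ is the self-adjoint operator in $L^2$ associated with the closed form
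$$
\mathfrak q(u)=\int_\Sigma\Big(W^2|\partial_x(au/W)|^2+|\nabla_\omega u|^2\Big)dx\,d\omega,
$$
whose domain consists of all $u\in L^2\cap H^1_{\rm loc}(\Sigma)$ with $\mathfrak q(u)<\infty$. It depends only on the pair $(a,W)$. It is nonnegative, and it is injective because $W/a\notin L^2$. If $\kappa\ge1/2$, it is the Friedrichs extension (Lemma \ref{Friedrichs}). We denote by $\HH^s$ the homogeneous space with norm $\norm{A^{s/2}\cdot}_{L^2}$. A \emph{solution} is a function
$$
u(t)=\cos(t\sqrt A)u_0+A^{-1/2}\sin(t\sqrt A)u_1,\qquad\text{and}\qquad E_s=\norm{u_0}_{\HH^s}+\norm{u_1}_{\HH^{s-1}}.
$$
Estimates are understood first for $L^2$ data with compact spectral support in $(0,\infty)$, and then extended by density. Finally we put $x_\flat=\min\{x,1\}$.

\begin{theorem}\label{thm1}
Let Assumption \ref{ass} hold, and suppose that there is no photon sphere. Then every solution satisfies
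\begin{equation}\label{LE}
\sup_{Y>0}Y^{-1/2}\norm{\one_{\{x\le Y\}}u}_{L^2L^2}\le CE_0,\qquad \norm{a^{-1}u}_{L^2L^2}\le CE_{1/2}.
\end{equation}
If $(p,q,s)$ satisfies \eqref{adm}, $\gamma\ge0$ and
\begin{equation}\label{range}
\gamma+\frac{2\beta+1}{q}>\beta-\kappa,
\end{equation}
then
\begin{equation}\label{Str}
\norm{x_\flat^\gamma u}_{L^pL^q}\le CE_s .
\end{equation}
For spherically symmetric solutions these estimates hold even if there are photon spheres.
\end{theorem}

The main case is $\gamma=0$. Then \eqref{range} always holds for $q=4$, and it holds for every $q$ if $\kappa\ge\beta$.

\begin{remark}
We localize dyadically in the time frequency and in the angular momentum. Each piece has a single turning scale $X$. For $x\ll X$ the solution is controlled by $W$. For $x\sim X$ the rescaled geometry is uniformly smooth, and we combine local Strichartz estimates with a local energy bound, as in \cite{SmSo,StTa}. For $x\gg X$ we use a Liouville--Green representation whose amplitudes need no regularity in the frequency variables. The main point is to sum over the dyadic shells in this last region without a logarithmic loss. We do so through an almost orthogonality estimate in $L^4$. This is the only place where $\beta\ne1/2$ is used.

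All three regions require bounds for generalized eigenfunctions which are uniform in both frequencies. Their proof uses two devices employed by Mizutani \cite{Miz} for the Euclidean Schr\"odinger operator with the critical inverse-square potential. One is division by the zero energy solution, which for $\kappa=1/2$ makes the radial problem two-dimensional. The other is a multiplier argument for non-radial modes, in which the centrifugal term compensates for the attractive potential.
\end{remark}

For the metric \eqref{RN} we have $u=f^{1/2}\phi$, and the exponents are as follows (see Section \ref{examples}).
\begin{center}
\begin{tabular}{llccc}
parameters & condition at $r=0$ & $\beta$ & $\kappa$ & \eqref{range} with $\gamma=0$\\ \hline
$Q\ne0$ & Friedrichs & $2/3$ & $2/3$ & all $q$\\
$Q\ne0$ & $\partial_r\phi=h\phi$, $h\ge0$ & $2/3$ & $1/3$ & $q<7$\\
$Q=0$, $M<0$ & Friedrichs & $3/4$ & $1/2$ & $q<10$
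\end{tabular}
\end{center}

\begin{corollary}\label{cor1}
Let $g$ be given by \eqref{RN} and \eqref{naked}, with one of the boundary conditions in the table. Then \eqref{STZ} holds for spherically symmetric solutions. It holds for all solutions if and only if
\begin{equation}\label{threshold}
M\le0\qquad\text{or}\qquad 8Q^2>9M^2 .
\end{equation}
Under \eqref{threshold} one also has $\norm{\phi}_{L^p(\R;L^q(r^2dr\,d\omega))}\le CE_s$ for all exponents \eqref{adm} with $q\ge4$.
\end{corollary}

\begin{corollary}\label{cor2}
In the setting of Corollary \ref{cor1}, assume \eqref{threshold} and let $(n,s)=(3,1/2)$ or $(5,1)$. For real data with $E_s$ sufficiently small, the equation $\Box_g\phi=\pm\phi^n$ has a global solution with $(u,\partial_tu)\in C(\R;\HH^s\times\HH^{s-1})$. In each time direction it approaches a linear solution in this norm.
\end{corollary}

The necessity of \eqref{threshold} comes from our last result, which shows that neither condition in Theorem \ref{thm1} can be dropped.

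\begin{theorem}\label{thm2}
Let Assumption \ref{ass} hold and let $\gamma\ge0$.
\begin{itemize}
\item[{\rm(1)}] If there is a photon sphere, then \eqref{Str} fails for every sharp pair $(p,q)$.
\item[{\rm(2)}] If $2<q<\infty$ and \eqref{range} is false, there is a spherically symmetric solution with $E_s<\infty$ for all $s$, such that $x_\flat^\gamma u(t)\notin L^q$ for all $t$ in an open interval.
\end{itemize}
\end{theorem}

\noindent{\it Notation}. We write $F\lesssim G$ if $F\le CG$, and $F\sim G$ if $F\lesssim G\lesssim F$. Constants may depend on $a$, $W$ and the exponents, but never on frequencies or on the solution. For $\ell=0,1,\dots$ we put $\nu=\ell+1/2$ and $\Lambda=\ell(\ell+1)$. The space of spherical harmonics of degree $\ell$ is $\mathcal Y_\ell$. The projection onto it has kernel $(2\pi)^{-1}\nu P_\ell(\omega\cdot\omega')$, where $P_\ell$ is the Legendre polynomial. We often use that $a(2x)\sim a(x)$, $W(2x)\sim W(x)$ and $|V^{(j)}|\lesssim x^{-2-j}$.
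\medskip

Theorem \ref{thm1} is proved in Section \ref{positive}, and Theorem \ref{thm2} in Section \ref{negative}. Section \ref{examples} treats the explicit spacetimes and contains the proofs of the corollaries. The facts about generalized eigenfunctions are established in Appendix \ref{app}.

\section{Proof of Theorem \ref{thm1}}\label{positive}
The last assertion of the theorem follows from the others. Indeed, if $u$ is spherically symmetric, the evolution of $au$ and the norms $E_s$ are determined by $W$ alone. We may therefore replace $a$ by the comparable function $x^\beta+x$, keeping $au$ fixed. This function has no critical point.

So we assume $a'>0$ throughout this section. Then $xa'\sim a$ on $(0,\infty)$, and in particular $a'\gtrsim1$. Hence, for some $\beta_0>0$,
\begin{equation}\label{a}
a(y)\ge(y/x)^{\beta_0}a(x)\quad(y\ge x),\qquad a(x)\gtrsim x,\qquad \int_x^\infty a^{-2}dy\lesssim\frac1{a(x)} .
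\end{equation}
By time reversal and density it suffices to consider $u=e^{it\sqrt A}u_0$, where $u_0$ has compact spectral support in $(0,\infty)$ and involves finitely many spherical harmonics.

\subsection{Reduction to dyadic blocks}
The next lemma and proposition are proved in Appendix \ref{app}. The lemma does not require $a'>0$.

\begin{lemma}\label{spectral}
For $\ell\ge0$ and $\tau>0$ there is a real solution $e=e_\ell(x,\tau)$ of
\begin{equation}\label{ode}
-e''+(V+\Lambda a^{-2})e=\tau^2e
\end{equation}
such that $e^2+\tau^{-2}(e')^2\to1$ as $x\to\infty$. The function $v=e/W$ is continuous in $(x,\tau)\in[0,\infty)\times(0,\infty)$ and satisfies
\begin{equation}\label{volterra}
v(0)>0,\qquad W(x)^2v'(x)=\int_0^xW^2(\Lambda a^{-2}-\tau^2)v\,dy .
\end{equation}
Every $u$ as above can be written, with $c_\ell(\tau,\cdot)\in\mathcal Y_\ell$, as
\begin{equation}\label{rep}
u=\frac1{a(x)}\sum_\ell\int_0^\infty e^{it\tau}e_\ell(x,\tau)c_\ell(\tau,\omega)\,d\tau,\qquad
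\norm{u_0}_{\HH^s}^2=\frac\pi2\sum_\ell\int_0^\infty\tau^{2s}\norm{c_\ell(\tau)}_{L^2(\Sp)}^2d\tau .
\end{equation}
\end{lemma}

For $\lambda\in2^{\Z}$ and $N\in\{1,2,4,\dots\}$, the \emph{block} $(\lambda,N)$ is the set
$$
\tau\in I=[\lambda/2,2\lambda],\qquad \nu\in[N/2,2N].
$$
Its turning scale $X$ is the smallest number such that
\begin{equation}\label{X}
\mu:=\lambda X\ge1\qquad\text{and}\qquad \lambda a(X)\ge N .
\end{equation}
By \eqref{a} we can fix $K\ge2$, independent of the block, with the following property. For $x\ge KX/2$, $\tau\in I$ and all real $\nu\in[N/2,2N]$,
\begin{equation}\label{K}
\frac{\nu}{a(x)}\le\frac\tau2,\qquad \nu\int_{KX/2}^\infty\frac{dy}{a^2k}\le\frac12,\qquad\text{where } k=\sqrt{\tau^2-\nu^2a^{-2}} .
\end{equation}
In this region $\tau/2\le k\le\tau$ and $|\partial_x^jk|\lesssim\lambda x^{-j}$. We set $\Phi(x,\tau,\nu)=\int_{KX}^xk\,dy$.

\begin{proposition}\label{eigen}
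There is $\ep\in(0,1)$ such that the following estimates hold uniformly over all blocks and all $(\tau,\ell)$ in the block.
\begin{itemize}
\item[{\rm(1)}] For $x\le\ep X$ we have $|e|+x|e'|\lesssim\mu^{-2}W(x)/W(X)$.
\item[{\rm(2)}] $\displaystyle\int_{\ep X/2}^{2KX}\big(e^2+\lambda^{-2}(e')^2\big)dx\lesssim X$.
\item[{\rm(3)}] For $x\ge KX$ we have $|e|+\lambda^{-1}|e'|\lesssim1$ and $e=b_+e^{i\Phi}+b_-e^{-i\Phi}$, where
$$
|b_\pm|\lesssim1,\qquad |\partial_xb_\pm|\lesssim\lambda^{-1}x^{-2}+a(X)^2a'(x)a(x)^{-3}.
$$
\end{itemize}
\end{proposition}

\begin{proof}[Proof of \eqref{LE}]
By \eqref{rep} and Plancherel's theorem in $t$, it suffices to show
$$
\int_0^Ye^2dx\lesssim Y,\qquad \int_0^\infty a^{-2}e^2dx\lesssim\tau .
$$
By Proposition \ref{eigen}, $e$ is uniformly bounded outside $[\ep X,KX]$. This interval contributes $O(X)$ to the first integral, and it contributes only if $Y\ge\ep X$. This proves the first bound. Since $\kappa>\beta-1/2$, we have $\int_0^XW^2a^{-2}dx\lesssim XW(X)^2a(X)^{-2}$. So the second integral is $\lesssim Xa(X)^{-2}+a(X)^{-1}\lesssim X^{-1}\le\lambda$.
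\end{proof}

The Strichartz estimates are reduced to the following statement. We write $\norm{c}^2=\sum_\ell\int\norm{c_\ell(\tau)}^2_{L^2(\Sp)}d\tau$.

\begin{proposition}\label{block}
Let $(p,q)$ be sharp and let $\gamma\ge0$ satisfy \eqref{range}. If $u$ is given by \eqref{rep} with $c$ supported in the block $(\lambda,N)$, then $\norm{x_\flat^\gamma u}_{L^pL^q}\lesssim\lambda^{2/p}\norm c$.
\end{proposition}

\begin{proof}[Proof of \eqref{Str}]
Decompose $u=\sum u_{\lambda,N}$ by smooth dyadic partitions of unity in $\tau$ and $\nu$. These are multipliers in $-i\partial_t$ and in $(-\Delta_{\Sp}+1/4)^{1/2}$, so they commute with $x_\flat^\gamma$. The Littlewood--Paley inequality bounds the norm of a function by that of its dyadic square function. For $1<p,q<\infty$ it holds for the decomposition in time in $L^p(\R;L^q)$ \cite{Bou}, and for the angular decomposition in $L^q(\Sp)$ \cite{SeSo}. As $p,q\ge2$, Minkowski's inequality then gives
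$$
\norm{x_\flat^\gamma u}^2_{L^pL^q}\lesssim\sum_{\lambda,N}\norm{x_\flat^\gamma u_{\lambda,N}}_{L^pL^q}^2 .
$$
Let $p_0\le p$ be such that $(p_0,q)$ is sharp. By Bernstein's inequality in $t$ and Proposition \ref{block},
$$
\norm{x_\flat^\gamma u_{\lambda,N}}_{L^pL^q}\lesssim\lambda^{1/p_0-1/p}\lambda^{2/p_0}\norm{c_{\lambda,N}}=\lambda^s\norm{c_{\lambda,N}} .
$$
Summing the squares and using \eqref{rep}, we obtain \eqref{Str}.
\end{proof}

It remains to prove Proposition \ref{block}. We fix a block and a sharp pair, so that $1-2/q=2/p$, and put $\psi=au$. We treat three regions separately. The weight $x_\flat^\gamma\le1$ is needed only in the first.

\subsection{The region $x\le\ep X$}
By Plancherel's theorem and Proposition \ref{eigen} (1), for each such $x$,
$$
\norm{\psi}_{L^2(\R\times\Sp)}+x\norm{\partial_x\psi}_{L^2(\R\times\Sp)}\lesssim\mu^{-2}\frac{W(x)}{W(X)}\norm c .
$$
Let $Y=2^{-j}\ep X$ with $j\ge0$. The Sobolev inequality on $[Y/2,Y]$ yields
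$$
\Big\|\sup_{Y/2\le x\le Y}\norm{\psi(t,x)}_{L^2(\Sp)}\Big\|_{L^2(\R_t)}\lesssim\mu^{-2}\frac{W(Y)}{W(X)}\norm c .
$$
Bernstein's inequality from $L^2(\Sp)$ to $L^q(\Sp)$ costs a factor $N^{2/p}$. The one from $L^2_t$ to $L^p_t$ costs $\lambda^{1/q}$. By \eqref{X} we have $N\le\lambda a(X)$ and $\lambda^{1/q}\mu^{-2}\le X^{-1/q}$. Therefore
\begin{align*}
\norm{\one_{\{Y/2\le x\le Y\}}x_\flat^\gamma u}_{L^pL^q}
&\lesssim Y_\flat^\gamma a(Y)^{-2/p}Y^{1/q}N^{2/p}\lambda^{1/q}\mu^{-2}\frac{W(Y)}{W(X)}\norm c\\
&\le\lambda^{2/p}\frac{m(Y)}{m(X)}\norm c,
\end{align*}
where $m=x_\flat^\gamma a^{-2/p}x^{1/q}W$. Now $m\sim x^{\gamma+\kappa-\beta+(2\beta+1)/q}$ on $(0,1]$, and $m\sim x^{3/q}$ on $[1,\infty)$. Both exponents are positive, the first by \eqref{range}. So the sum over $j$ is $\lesssim\lambda^{2/p}\norm c$.

\subsection{The region $\ep X\le x\le KX$}
We recall the local Strichartz estimate for smooth coefficients \cite{Kap,MSS}; see also \cite{Tat}. Let $P=\partial_t^2+\mathcal L$, where $\mathcal L$ is a second order operator on $\R^3$ with uniformly positive principal symbol. Suppose that its coefficients are real, independent of $t$, and bounded together with all their derivatives. Then, for sharp $(p,q)$,
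\begin{equation}\label{local}
\norm{F}_{L^p(\R;L^q(\R^3))}\le C\norm{PF}_{L^1(\R;H^{2/p-1}(\R^3))},\qquad F\in C_0^\infty((-1,1)\times\R^3).
\end{equation}
The constant depends only on $p$, the ellipticity constant and finitely many of these bounds.

\begin{lemma}\label{loc}
Fix $0<r_0<1/2$, and let $Z=\{(t,z):|t|<r_0,\ |z|<r_0\}$ and $Z^*=2Z$. If $\Psi$ is smooth and $P\Psi=0$ in $Z^*$, then for all $\mu\ge1$
$$
\norm{\partial_t\Psi}_{L^p_tL^q_z(Z)}\lesssim\mu^{2/p}\big(\norm{\Psi}_{H^1(Z^*)}+\mu^{-1}\norm{\partial_t\Psi}_{H^1(Z^*)}\big).
$$
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(Z^*)$ equal to $1$ on $Z$, and let $G=P(\chi\partial_t\Psi)=[P,\chi]\partial_t\Psi$. The commutator has order one, so $\norm G_{L^2_tL^2_z}\lesssim\norm{\partial_t\Psi}_{H^1(Z^*)}$. Replacing $\partial_t^2\Psi$ by $-\mathcal L\Psi$, we also get $\norm G_{L^2_tH^{-1}_z}\lesssim\norm\Psi_{H^1(Z^*)}$. Now use \eqref{local} and the inequality
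$\langle\xi\rangle^{2/p-1}\le\mu^{2/p}(\langle\xi\rangle^{-1}+\mu^{-1})$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
\end{proof}

Put $\tilde t=t/X$, $\tilde x=x/X$ and $\rho=a(X)/X\gtrsim1$, and give the sphere the metric $\rho^2d\omega^2$. Then
$$
\Big(\partial_{\tilde t}^2-\partial_{\tilde x}^2-\frac{a(X)^2}{a(X\tilde x)^2}\,\rho^{-2}\Delta_{\Sp}+X^2V(X\tilde x)\Big)\psi=0 .
$$
Let $\Psi$ be defined like $\psi$, with $c_\ell$ replaced by $c_\ell/(iX\tau)$. It solves the same equation, and $\psi=\partial_{\tilde t}\Psi$. We use normal coordinates on balls of a fixed small radius in the rescaled sphere. For $\ep/2\le\tilde x\le2K$, the coefficients then satisfy the hypotheses of \eqref{local} uniformly in the block, by Assumption \ref{ass} (2). They can be extended to $\R^3$ with uniform bounds.

Cover $\mathcal D=\R\times[\ep,K]\times\Sp$ by cylinders $Z$ of a fixed small size, whose doubles lie in $\mathcal D^*=\R\times[\ep/2,2K]\times\Sp$ and have bounded overlap. Since $p,q\ge2$, the $L^pL^q$ norm on $\mathcal D$ is at most the $\ell^2$ sum of the norms on the cylinders. With all norms taken in the rescaled variables, Lemma \ref{loc} gives
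$$
\norm\psi_{L^pL^q(\mathcal D)}\lesssim\mu^{2/p}\big(\norm\Psi_{H^1(\mathcal D^*)}+\mu^{-1}\norm\psi_{H^1(\mathcal D^*)}\big)\lesssim\mu^{2/p}\rho X^{-1/2}\norm c .
$$
The last step uses Plancherel's theorem, Proposition \ref{eigen} (2), and the bounds $X\tau\sim\mu$ and $N/\rho\le\mu$. Returning to the original variables, we conclude that
$$
\norm{\one_{\{\ep X\le x\le KX\}}u}_{L^pL^q}\lesssim a(X)^{-1}X^{1/p+3/q}\mu^{2/p}\rho X^{-1/2}\norm c=\lambda^{2/p}\norm c .
$$

\subsection{The region $x\ge KX$}
For $c$ supported in the block, define
$$
T_\pm c(t,x,\omega)=\frac{\one_{\{x\ge KX\}}}{a(x)}\sum_\ell\int_Ie^{it\tau\pm i\Phi(x,\tau,\nu)}c_\ell(\tau,\omega)\,d\tau .
$$

\begin{proposition}\label{outer}
For every sharp pair, $\norm{T_\pm c}_{L^pL^q}\lesssim\lambda^{2/p}\norm c$.
\end{proposition}

This completes the proof of Proposition \ref{block}. Indeed, by Proposition \ref{eigen} (3),
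$$
\one_{\{x\ge KX\}}u=\sum_\pm\Big(T_\pm\big(b_\pm(KX)c\big)+\int_{KX}^\infty\one_{\{x>y\}}T_\pm\big(\partial_yb_\pm(y)c\big)\,dy\Big).
$$
The majorant of $\partial_yb_\pm$ is independent of $(\tau,\ell)$, and its integral over $[KX,\infty)$ is at most $3/2$. So Minkowski's inequality gives the required bound.

To prove Proposition \ref{outer} we need a short time dispersive estimate on the sphere. For the Schr\"odinger phase such estimates are due to \cite{BGT}. We give a direct proof for general phases.

\begin{lemma}\label{sphere}
Let $\eta>0$, and let $\varphi\in C^2([N/2,2N])$ be real with $|\varphi'|\sim N\eta$, $|\varphi''|\sim\eta$ and $|\varphi'|\le1/2$. Then
$$
\Big|\sum_{\ell:\ N/2\le\nu\le2N}e^{i\varphi(\nu)}\nu P_\ell(\cos\theta)\Big|\lesssim\eta^{-1},\qquad0\le\theta\le\pi .
$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Leg}
P_\ell(\cos\theta)=\sum_\pm e^{\pm i\nu\theta}B_\pm(\nu,\theta),\qquad|B_\pm|+\nu|\partial_\nu B_\pm|\lesssim(1+\nu\sin\theta)^{-1/2}.
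\end{equation}
For $\theta\le\pi/2$, the Mehler--Dirichlet formula reads
$$
P_\ell(\cos\theta)=\frac1\pi\int_{-\theta}^\theta\frac{e^{i\nu\sigma}\,d\sigma}{\sqrt{2(\cos\sigma-\cos\theta)}}=\int_{-1}^1e^{i\nu\theta z}\frac{m(z,\theta)}{\sqrt{1-z^2}}\,dz,
$$
with $m$ smooth on $[-1,1]\times[0,\pi/2]$. Separate the two endpoints by a partition of unity and put $z=\pm(1-y)$. This gives $B_\pm=\int_0^2e^{\mp i\nu\theta y}y^{-1/2}m_\pm(y,\theta)\,dy$, where $m_\pm$ is smooth and vanishes near $y=2$. Such an integral is $O((1+\nu\theta)^{-1/2})$. After an integration by parts, $\nu\partial_\nu B_\pm$ has the same form. The case $\theta\ge\pi/2$ follows from $P_\ell(-z)=(-1)^\ell P_\ell(z)$ and $(-1)^\ell e^{\pm i\nu\pi}=\pm i$.

By \eqref{Leg} and summation by parts, the sum in the lemma is
$$
\lesssim N(1+N\sin\theta)^{-1/2}S,\qquad S=\max_{\pm}\sup_J\Big|\sum_{\nu\in J}e^{i(\varphi(\nu)\pm\nu\theta)}\Big|,
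$$
where $J$ runs over subintervals of $[N/2,2N]$. We use two standard bounds \cite[Theorems 2.1 and 2.2]{GrKo}. If the derivative of the phase is monotone and stays at distance at least $\delta$ from $2\pi\Z$, then $S\lesssim\delta^{-1}$. If the second derivative has size $\sim\eta$, then $S\lesssim N\eta^{1/2}+\eta^{-1/2}$.

If $\theta\le\frac12\min|\varphi'|$ or $\theta\ge2\max|\varphi'|$, the first bound applies with $\delta\sim N\eta$, which proves the claim. Otherwise $\theta\le1$ and $\theta\sim N\eta$, so $N(1+N\sin\theta)^{-1/2}\lesssim\eta^{-1/2}$. The second bound gives $S\lesssim\eta^{-1/2}$, because $N\eta\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{outer}]
Fix a sign and write $T=T_\pm$. For $j\ge0$ let $Y_j=2^jKX$ and $T_j=\one_{\{Y_j\le x<2Y_j\}}T$.

\emph{Step 1: kernel bounds.} With respect to $a^2dt\,dx\,d\omega$, the kernel of $TT^*$ for $x,x'\ge KX$ is
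$$
\mathcal K=\frac1{2\pi a(x)a(x')}\int_I\sum_\ell e^{i(t-t')\tau+i\varphi}\,\nu P_\ell(\omega\cdot\omega')\,d\tau,\qquad\varphi=\pm\int_{x'}^xk\,dy .
$$
We have
$$
\partial_\nu\varphi=\mp\nu\int_{x'}^x\frac{dy}{a^2k},\qquad\partial_\nu^2\varphi=\mp\tau^2\int_{x'}^x\frac{dy}{a^2k^3}.
$$
By \eqref{K}, Lemma \ref{sphere} applies for each $\tau$, with $\eta=\lambda^{-1}|\int_{x'}^xa^{-2}dy|$. Hence
\begin{equation}\label{K1}
|\mathcal K|\lesssim\frac{\lambda^2}{a(x)a(x')\,|\int_{x'}^xa^{-2}dy|}.
\end{equation}
Next, $\partial_\tau\varphi=\pm\int_{x'}^x\tau k^{-1}dy$ is monotone in $\tau$ and bounded by $2|x-x'|$. If $|t-t'|\ge4|x-x'|$, the $\tau$-integral is therefore $O(|t-t'|^{-1})$ for each $\ell$. Since $|P_\ell|\le1$ and $a(x),a(x')\ge N/\lambda$, we get
\begin{equation}\label{K2}
|\mathcal K|\lesssim\lambda^2|t-t'|^{-1}\qquad\text{if }|t-t'|\ge4|x-x'| .
\end{equation}

\emph{Step 2: a single shell.} If $x,x'\in[Y_j,2Y_j]$, the denominator in \eqref{K1} is $\sim|x-x'|$. Together with \eqref{K2}, this shows that the kernel of $T_jT_j^*$ is $O(\lambda^2|t-t'|^{-1})$ everywhere.

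We also have $\norm{T_jc(t)}_{L^2}\lesssim\norm c$ for each $t$. To see this, take $0\le\chi\in C_0^\infty((1/2,4))$ equal to $1$ on $[1,2]$. Different $\ell$ are orthogonal, so it suffices to bound on $L^2(I)$ the operator with kernel
$$
\int\chi(x/Y_j)e^{\pm i(\Phi(x,\tau,\nu)-\Phi(x,\tau',\nu))}dx .
$$
The $x$-derivative of $\Phi(x,\tau,\nu)-\Phi(x,\tau',\nu)$ is $(\tau-\tau')m(x)$, where $m=(\tau+\tau')/(k(x,\tau)+k(x,\tau'))$. Here $m\sim1$ and $|m^{(n)}|\lesssim Y_j^{-n}$. Two integrations by parts bound the kernel by $CY_j(1+Y_j|\tau-\tau'|)^{-2}$, and Schur's test applies.

By interpolation, $T_j(t)T_j(t')^*$ maps $L^{q'}$ to $L^q$ with norm $\lesssim(\lambda^2/|t-t'|)^{2/p}$. The Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument then give, for every sharp pair and uniformly in $j$,
\begin{equation}\label{shell}
\norm{T_jc}_{L^pL^q}\lesssim\lambda^{2/p}\norm c .
\end{equation}

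\emph{Step 3: almost orthogonality.} Let $j\ge i+2$ and $d_n=Y_n/a(Y_n)^2$. Plancherel's theorem in $t$ gives $\norm{T_jc}_{L^2L^2}\lesssim Y_j^{1/2}\norm c$. Also $\int_{2Y_i}^{Y_j}a^{-2}dy\gtrsim d:=\max_{i\le n\le j}d_n$. Using \eqref{K1}, we obtain
$$
\norm{T_jT_i^*}_{L^2L^2\to L^2L^2}\lesssim(Y_iY_j)^{1/2},\qquad
\norm{T_jT_i^*}_{L^1L^1\to L^\infty L^\infty}\lesssim\frac{\lambda^2}{a(Y_i)a(Y_j)\,d}.
$$
The Riesz--Thorin theorem yields
$$
\norm{T_jT_i^*}_{L^{4/3}L^{4/3}\to L^4L^4}\lesssim\lambda\,(d_id_j/d^2)^{1/4}.
$$
Now $d_n\sim Y_n^{1-2\beta}$ if $Y_n\le1$, and $d_n\sim Y_n^{-1}$ if $Y_n\ge1$. Let $\delta=|1-2\beta|\in(0,1)$. If $\beta>1/2$, take $n=i$. If $\beta<1/2$, take the $n\in[i,j]$ which minimizes $|\log Y_n|$. In both cases $d_i\lesssim2^{-\delta(n-i)}d_n$ and $d_j\lesssim2^{-\delta(j-n)}d_n$. Thus
\begin{equation}\label{ortho}
\norm{T_jT_i^*}_{L^{4/3}L^{4/3}\to L^4L^4}\lesssim\lambda\,2^{-\delta|i-j|/4}.
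\end{equation}
By duality and \eqref{shell}, this holds for all $i,j\ge0$.

\emph{Step 4: summation.} The sharp pairs form an open segment in the $(1/p,1/q)$ plane. So any sharp pair other than $(4,4)$ lies strictly between $(4,4)$ and another sharp pair. We interpolate \eqref{ortho} with the bound for $T_jT_i^*$ that \eqref{shell} gives at the latter pair. For some $\delta_p>0$, the result is
$$
\norm{T_jT_i^*}_{L^{p'}L^{q'}\to L^pL^q}\lesssim\lambda^{4/p}2^{-\delta_p|i-j|}.
$$
Let $F$ be bounded with compact support, and let $F_j=\one_{\{Y_j\le x<2Y_j\}}F$. Then
$$
\norm{T^*F}^2\le\sum_{i,j}|\langle T_jT_i^*F_i,F_j\rangle|\lesssim\lambda^{4/p}\sum_j\norm{F_j}^2_{L^{p'}L^{q'}}\le\lambda^{4/p}\norm F_{L^{p'}L^{q'}}^2,
$$
where the last step uses $p',q'\le2$. The proposition follows by duality.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{negative}
\subsection{Photon spheres}
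We construct a wave packet which travels along the equator of the innermost photon sphere for a long time. Quasimodes have been used in a similar way for Schr\"odinger equations on warped products; see \cite{Chr} and, for inflection points, \cite{ChMe}.

Since $a'>0$ near $0$, the function $a'$ has a smallest zero $x_*$, and $a''(x_*)\le0$. With $y=x-x_*$ and $a_*=a(x_*)$, there is therefore $\sigma\ge0$ such that
$$
a^{-2}=a_*^{-2}+\sigma^2y^2+O(|y|^3).
$$
Let $N$ be a large integer and let $\chi\in C_0^\infty(\R)$ equal $1$ on $[-1,1]$. Put
$$
u=\frac1a\sum_{\ell=N}^{2N}e^{it\tau_\ell}g_\ell(x)(\omega_1+i\omega_2)^\ell,\qquad
g_\ell=\chi(N^{2/5}y)e^{-\sigma\nu y^2/2},\qquad\tau_\ell=\frac{\nu}{a_*}+\frac{\sigma a_*}2 .
$$
Let $\eta=N^{-2/5}$ if $\sigma=0$, and $\eta=N^{-1/2}$ if $\sigma>0$. Then $\norm{g_\ell}^2_{L^2(dx)}\sim\eta$. The function $(\omega_1+i\omega_2)^\ell$ lies in $\mathcal Y_\ell$, and its squared norm is $\sim N^{-1/2}$. Hence
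$$
\norm{u(t)}_{L^2}\sim D:=N(\eta N^{-3/2})^{1/2}.
$$

The Gaussian is an eigenfunction of $-\partial_y^2+\sigma^2\nu^2y^2$ with eigenvalue $\sigma\nu$, and $\tau_\ell^2=\nu^2a_*^{-2}+\sigma\nu+O(1)$. So
$$
(-\partial_x^2+V+\Lambda a^{-2}-\tau_\ell^2)g_\ell=O(1+N^2|y|^3)g_\ell-[\partial_y^2,\chi(N^{2/5}y)]e^{-\sigma\nu y^2/2}.
$$
Both terms are $O(N^{4/5}\eta^{1/2})$ in $L^2(dx)$; if $\sigma>0$, the second is exponentially small. Thus $F=(\partial_t^2+A)u$ satisfies $\norm{F(t)}_{L^2}\lesssim N^{4/5}D$. It follows also that $\norm{Au(0)}_{L^2}\lesssim N^2D$.

Let $s=2/p\in(0,1)$. Suppose that $G\in L^2$ is supported near $x_*$ and involves only harmonics of degree at least $N$. The angular term of $\mathfrak q$ gives $|\langle G,\zeta\rangle|\lesssim N^{-1}\norm G_{L^2}\mathfrak q(\zeta)^{1/2}$ for every $\zeta$ in the form domain. By interpolation, $\norm G_{\HH^{s-1}}\lesssim N^{s-1}\norm G_{L^2}$. We deduce that
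$$
\norm{u(0)}_{\HH^s}+\norm{\partial_tu(0)}_{\HH^{s-1}}+\int_0^{N^{1/5}}\norm{F(t)}_{\HH^{s-1}}dt\lesssim N^sD .
$$
If \eqref{Str} were true, Duhamel's formula would therefore give
\begin{equation}\label{upper}
\norm u_{L^p([0,N^{1/5}];L^q)}\lesssim N^{2/p}D .
\end{equation}

On the other hand, write $\omega_1+i\omega_2=(1-\omega_3^2)^{1/2}e^{i\vartheta}$, and consider the set
$$
|y|\le\eta,\qquad|\omega_3|\le N^{-1/2},\qquad\operatorname{dist}(\vartheta+t/a_*,2\pi\Z)\le(2N)^{-1}.
$$
Its measure is $\sim\eta N^{-3/2}$. On this set each term of $u$ has modulus $\gtrsim1$, and its argument lies within $1$ of a common value. So $|u|\gtrsim N$ there, and for every $t$
$$
\norm{u(t)}_{L^q}\gtrsim N(\eta N^{-3/2})^{1/q}=(N^{3/2}/\eta)^{1/p}D\ge N^{19/(10p)}D .
$$
The left side of \eqref{upper} is thus $\gtrsim N^{21/(10p)}D$. This is a contradiction for large $N$, and (1) is proved.

\subsection{The range of $q$}
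Take a spherically symmetric $u_0\ne0$ with compact spectral support in $(0,\infty)$, and let $u=e^{it\sqrt A}u_0$. By Lemma \ref{spectral} with $\ell=0$ and dominated convergence,
$$
\lim_{x\to0}\frac{a(x)u(t,x)}{W(x)}=\int_0^\infty e^{it\tau}v(0,\tau)c_0(\tau)\,d\tau .
$$
The right side is the Fourier transform of a nonzero integrable function, so it is nonzero on an open interval. For $t$ in this interval, $|u(t,x)|\sim x^{\kappa-\beta}$ near $x=0$. Then $x_\flat^\gamma u(t)\in L^q$ requires $q(\gamma+\kappa-\beta)+2\beta>-1$, which is \eqref{range}. This proves (2).\qed

\section{Application to explicit spacetimes}\label{examples}
We first identify the Friedrichs extension.

\begin{lemma}\label{Friedrichs}
If $\kappa\ge1/2$, then $C_0^\infty(\Sigma)$ is a core for $\mathfrak q$.
\end{lemma}

\begin{proof}
In terms of $\zeta=au/W$,
$$
\norm u_{L^2}^2+\mathfrak q(u)=\int_\Sigma W^2\big(|\zeta|^2+|\partial_x\zeta|^2+a^{-2}|\nabla_\omega\zeta|^2\big)dx\,d\omega .
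$$
By truncation we may assume that $\zeta$ is bounded and vanishes for large $x$. Since $\int_0^1W^{-2}dx=\infty$, the functions $\chi_n(x)=\max\{0,1-n^{-1}\int_{x_\flat}^1W^{-2}dy\}$ vanish near $0$. They increase to $1$, and $\int W^2(\chi_n')^2dx=1/n$. Hence $\chi_n\zeta\to\zeta$ in the above norm. It remains to mollify.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The metric \eqref{RN} has the form \eqref{metric} with $x=\int_0^rf^{-1}dr$, $\Omega=f^{1/2}$, $a=rf^{-1/2}$ and $R=r$. A computation gives
\begin{equation}\label{photon}
\frac{xa'}{a}=\frac{x\,(r^2-3Mr+2Q^2)}{r^3}.
\end{equation}
The quadratic has no positive root exactly when \eqref{threshold} holds.

Suppose that $Q\ne0$. Then $x\sim r^3$ and $a\sim r^2$ near $r=0$. The static radial solutions are spanned by $1$ and the bounded function $G(r)=\int_0^r(r^2f)^{-1}dr$, and $G'(0)=Q^{-2}$. The choice $W=rG$ gives $\kappa=2/3$, and hence the Friedrichs extension by Lemma \ref{Friedrichs}. The choice $W=r(1+hQ^2G)$ gives $\kappa=1/3$. In this case the natural boundary condition of $\mathfrak q$ is $\partial_r(\phi/(1+hQ^2G))=0$ at $r=0$, that is, $\partial_r\phi=h\phi$.

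If $Q=0$, then $x\sim r^2$ and $a\sim r^{3/2}$ near $r=0$. The choice $W=r$ gives $\kappa=1/2$ and the Friedrichs extension.

Near $r=0$, each of $x,a,W$ is a power of $r$ times a nonvanishing analytic function of $r$. Near infinity, $f$, $a/r$ and $W/r$ are nonvanishing analytic functions of $1/r$, and $x/r\to1$. Together with \eqref{photon}, this verifies Assumption \ref{ass} and the table. The assertions about \eqref{STZ} now follow from \eqref{norms} and Theorems \ref{thm1} and \ref{thm2}.

Finally, $\norm\phi_{L^q(r^2dr\,d\omega)}=\norm{f^{2/q-1/2}u}_{L^q}\sim\norm{x_\flat^\gamma u}_{L^q}$. Here $\gamma=\frac13-\frac4{3q}$ if $Q\ne0$, and $\gamma=\frac14-\frac1q$ if $Q=0$. For $q\ge4$ we have $\gamma\ge0$, and \eqref{range} holds in all three cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\Gamma F(t)=\int_0^tA^{-1/2}\sin((t-t')\sqrt A)F(t')\,dt'$.

The cubic equation reads $(\partial_t^2+A)u=\mp u^3$. By Theorem \ref{thm1}, the operators $A^{-1/4}e^{\pm it\sqrt A}$ map $L^2$ to $L^4L^4$. The Christ--Kiselev lemma \cite{ChKi} says that an integral operator which is bounded from $L^{p_1}_t$ to $L^{p_2}_t$, with $p_1<p_2$, stays bounded when its kernel is restricted to $t'<t$. With duality, it shows that $\Gamma$ maps $L^{4/3}L^{4/3}$ to $L^4L^4$. So the Duhamel equation is solved by contraction in a small ball of $L^4L^4$.

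The quintic equation reads $(\partial_t^2+A)u=\mp(f^{-1/5}u)^5$. We have $f^{-1/5}\sim x_\flat^\gamma$, with $\gamma=2/15$ if $Q\ne0$ and $\gamma=1/10$ if $Q=0$. In all three cases \eqref{range} holds for $q=10$. So \eqref{Str} applies with $(p,q,s)=(5,10,1)$, and Minkowski's inequality gives $\norm{f^{-1/5}\Gamma F}_{L^5L^{10}}\lesssim\norm F_{L^1L^2}$. We solve by contraction in the norm $\norm{f^{-1/5}u}_{L^5L^{10}}$.

The nonlinear term $F$ lies in $L^{4/3}L^{4/3}$ in the first case and in $L^1L^2$ in the second. In both cases $\int_0^te^{\pm it'\sqrt A}F(t')\,dt'$ is therefore continuous in $\HH^{s-1}$, and has limits as $t\to\pm\infty$. This gives the continuity and scattering statements.
\end{proof}

\begin{remark}
The Janis--Newman--Winicour metric \cite{JNW} is
$$
g=-F^\alpha dt^2+F^{-\alpha}dr^2+r^2F^{1-\alpha}d\omega^2,\qquad F=1-r_1/r,\qquad r>r_1>0 .
$$
Let $-1<\alpha<1/2$ and $\alpha\ne0$. Then $x\sim(r-r_1)^{1-\alpha}$ near $r=r_1$, and $a=rF^{1/2-\alpha}$ has positive derivative. As above, Assumption \ref{ass} holds with $W=R$, $\kappa=1/2$ and $\beta=(1-2\alpha)/(2-2\alpha)$. So Theorem \ref{thm1} applies to the Friedrichs extension. For $0<\alpha<1/2$ we have $\beta<\kappa$, and all exponents \eqref{adm} are allowed with $\gamma=0$. The cases $\alpha=0$ and $\alpha\ge1/2$ are not covered by our assumptions.
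\end{remark}

\appendix
\section{Uniform estimates for generalized eigenfunctions}\label{app}
The operator $aAa^{-1}$ acts on the harmonics of degree $\ell$ as an operator $A_\ell$ in $L^2((0,\infty),dx)$. Its form is $\int(W^2|(\psi/W)'|^2+\Lambda a^{-2}|\psi|^2)dx$, on the maximal domain. We put $U=V+\Lambda a^{-2}$.

\begin{proof}[Proof of Lemma \ref{spectral}]
We follow the usual Weyl--Titchmarsh construction, and check the boundary condition at $0$. For $z\in\mathbb C$ consider
$$
v_z(x)=1+\int_0^xW(y)^{-2}\int_0^yW^2(\Lambda a^{-2}-z)v_z\,dy'\,dy .
$$
Since $\kappa>\beta-1/2$, we have $W(y)^{-2}\int_0^yW^2a^{-2}dy'\lesssim y^{1-2\beta}$ near $0$. This is integrable because $\beta<1$. Iteration gives a unique continuous solution, which is entire in $z$ and satisfies $v_z'=O(x^{1-2\beta})$ near $0$. The function $\varphi_z=Wv_z$ solves $-\varphi_z''+U\varphi_z=z\varphi_z$, and its form integral is finite near $0$.

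If $W\zeta$ is in the form domain, then $|\zeta(x)|\lesssim1+(\int_x^1W^{-2}dy)^{1/2}$ for $x\le1$. Thus
$$
W^2v_z'\,\zeta=O\big(x^{1+2\kappa-2\beta}|\log x|^{1/2}+x^{3/2+\kappa-2\beta}\big)\to0\qquad(x\to0).
$$
Hence $\varphi_z$, cut off to a neighbourhood of $0$, belongs to $D(A_\ell)$.

The potential $U$ is integrable at infinity. So there is a Jost solution $J_\tau$, asymptotic to $e^{i\tau x}$, which depends continuously on $\tau\ne0$ in $\operatorname{Im}\tau\ge0$. For $\operatorname{Im}\tau>0$, the kernel of $(A_\ell-\tau^2)^{-1}$ is
$$
\mathcal W^{-1}\varphi_{\tau^2}(\min\{x,y\})\,J_\tau(\max\{x,y\}),\qquad\mathcal W=J_\tau\varphi_{\tau^2}'-J_\tau'\varphi_{\tau^2}.
$$
For $\tau>0$ we have $\mathcal W\ne0$, since $\varphi_{\tau^2}$ is real and nonzero. Define $e=\tau|\mathcal W|^{-1}\varphi_{\tau^2}$. Then $e=\operatorname{Im}(|\mathcal W|\mathcal W^{-1}J_\tau)$. So $e$ has the stated normalization, and the imaginary part of the resolvent kernel at $\tau^2+i0$ is $\tau^{-1}e(x)e(y)$.

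By Stone's formula, the spectral measure of $\sqrt{A_\ell}$ on $(0,\infty)$ has kernel $\frac2\pi e(x,\tau)e(y,\tau)\,d\tau$. As $A_\ell$ is nonnegative and injective, \eqref{rep} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eigen}]
\emph{Step 1: proof of {\rm(3)}.} We use the Liouville--Green method. For $x\ge KX$ let $e_\pm=(\tau/k)^{1/2}e^{\pm i\Phi}$. Then $e_-e_+'-e_-'e_+=2i\tau$, and
$$
e''=(V_1-k^2)e,\qquad e_\pm''=(V_2-k^2)e_\pm,\qquad V_1=V-\frac1{4a^2},\qquad V_2=k^{1/2}(k^{-1/2})''.
$$
Both $V_1$ and $V_2$ are $O(x^{-2})$, uniformly in the block. Let $\xi=(e_-e'-e_-'e)/(2i\tau)$. Then
$$
e=\xi e_++\bar\xi e_-,\qquad e'=\xi e_+'+\bar\xi e_-',\qquad \xi'=\frac{(V_1-V_2)\,e\,e_-}{2i\tau}=O(\lambda^{-1}x^{-2}|\xi|).
$$
The normalization of $e$ gives $|\xi|\to1/2$ as $x\to\infty$. Since $\int_{KX}^\infty\lambda^{-1}x^{-2}dx\le1$, Gronwall's inequality shows that $|\xi|\lesssim1$. Take $b_+=(\tau/k)^{1/2}\xi$ and $b_-=\bar b_+$. Then (3) follows from $|e_\pm'|\lesssim\lambda$ and
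$$
\frac{|k'|}{k}=\frac{\nu^2a'}{k^2a^3}\lesssim\frac{a(X)^2a'}{a^3}.
$$

For (1) and (2) we use \eqref{a} to fix $\ep<1/5$ such that $a(5\ep x)^2\le a(x)^2/40$ for all $x>0$. We distinguish two cases according to a large constant $\mu_0\ge1$, which is fixed in Step 2.

\emph{Step 2: the case $\mu>\mu_0$.} The constants in this step do not depend on $\mu_0$. By the definition of $X$, we have $N=\lambda a(X)\gtrsim\mu$. For large $\mu_0$ this gives $N\ge2$, and so $\Lambda\ge N^2/8$. Let $x_1=\ep X$. Then
$$
\Lambda a^{-2}-\tau^2\ge\lambda^2\qquad\text{on }(0,5x_1].
$$
By \eqref{volterra}, both $v$ and $W^2v'$ are positive and increasing on this interval. For $3x_1\le x\le5x_1$, the same formula gives
$$
v'(x)\ge\lambda^2v(2x_1)\,W(x)^{-2}\int_{2x_1}^{3x_1}W^2dy\gtrsim\lambda^2Xv(2x_1).
$$
Hence $v\gtrsim\mu^2v(2x_1)$ on $[4x_1,5x_1]$. With $S=X^{-1}\int_{x_1}^{KX}e^2dx$, we obtain
\begin{equation}\label{tunnel}
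e(x_1)\lesssim W(X)v(2x_1)\lesssim\mu^{-2}S^{1/2}.
\end{equation}

Multiplying \eqref{ode} by $e'$ gives the identity
$$
\mathcal E'=-U'e^2,\qquad\mathcal E=(e')^2+(\tau^2-U)e^2 .
$$
On $[x_1,KX]$ we have $|U|\lesssim\lambda^2$. Moreover $2\Lambda a'a^{-3}\gtrsim\lambda^2/X$ there, while $|V'|\lesssim\mu^{-2}\lambda^2/X$. So $-U'\gtrsim\lambda^2/X$ on this interval if $\mu_0$ is large. Step 1 gives $\mathcal E(KX)\lesssim\lambda^2$, and clearly $-\mathcal E(x_1)\lesssim\lambda^2e(x_1)^2$. Integrating the identity and using \eqref{tunnel}, we find
$$
S\lesssim\lambda^{-2}\big(\mathcal E(KX)-\mathcal E(x_1)\big)\lesssim1+\mu^{-4}S .
$$
We now fix $\mu_0$ so large that the preceding requirements hold and the last term can be absorbed. Then $S\lesssim1$.

For $x\le x_1$, the monotonicity of $v$ and $W^2v'$ yields
$$
v(2x_1)\ge v(2x)\ge v(x)+W(x)^2v'(x)\int_x^{2x}W^{-2}dy\gtrsim v(x)+xv'(x).
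$$
Together with \eqref{tunnel} and $x|W'|\lesssim W$, this proves (1). Since $\mathcal E$ increases on $[x_1,KX]$, we have $(e')^2\lesssim\lambda^2(1+e^2)$ there. So $S\lesssim1$ gives (2) on $[x_1,KX]$. The two remaining intervals in (2) are covered by (1) and (3).

\emph{Step 3: the case $\mu\le\mu_0$.} Now $X\sim\lambda^{-1}$. Let $x_0=c_0/\lambda$, where $0<c_0\le\ep/2$ is small, and put $G(x)=\Lambda\int_0^xW^2a^{-2}v\,dy$. As long as $v$ remains positive, $G$ is nonnegative and nondecreasing. Since $\int_0^xW^2dy\lesssim xW(x)^2$, \eqref{volterra} then gives
\begin{equation}\label{low}
|v'(x)-W(x)^{-2}G(x)|\le C\lambda^2x\max_{[0,x]}v .
\end{equation}
Integrating from a point where the maximum is attained, we get $v(x)\ge(1-C\lambda^2x^2)\max_{[0,x]}v$. We fix $c_0$ so that $4Cc_0^2\le1/2$. By continuity, $0<v\le2v(2x_0)$ on $[0,2x_0]$. For $x\le x_0$, \eqref{low} also shows that
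$$
xW(x)^{-2}G(x)\lesssim\int_x^{2x}W^{-2}G\,dy\lesssim v(2x_0).
$$
Using \eqref{low} once more, we conclude that
\begin{equation}\label{low2}
v(x)+x|v'(x)|\lesssim v(2x_0),\qquad0<x\le x_0 .
\end{equation}

On $[x_0,KX]$ we have $x\sim X\sim\lambda^{-1}$, and $|U|\lesssim\lambda^2$ by \eqref{X}. Apply Gronwall's inequality to \eqref{ode}, starting from the bound at $KX$ obtained in Step 1. It gives $|e|+\lambda^{-1}|e'|\lesssim1$ for all $x\ge x_0$. This implies (2), and it implies (1) for $x\ge x_0$. It also gives $v(2x_0)\lesssim1/W(X)$, so (1) for $x\le x_0$ follows from \eqref{low2}.
\end{proof}

\end{document}
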